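# A short proof of W\*- and C\*-superrigidity for products of amalgamated free products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curda and Drimbe proved product rigidity for a class of amalgamated free products, and W\*- and C\*-superrigidity for finite products of groups from a subclass. We give a short proof of these theorems, including arbitrary amplifications. Direct factors are recovered by showing that a partial flip is a group-like automorphism. Vertex groups are recovered from a uniqueness property of vertex algebras. No earlier product rigidity theorem or superrigidity theorem for amalgams is used.

## 1. Introduction

A countable group $\Gamma$ is *relatively solid* if, for every trace-preserving action $\Gamma\curvearrowright D$ and all commuting von Neumann subalgebras $A_1,A_2\subset p(D\rtimes\Gamma)p$, either $A_1$ intertwines into $D$ in Popa's sense or $A_2$ is amenable relative to $D$.

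Following Curda and Drimbe [CD], an amalgam $G=\Gamma_1*_\Sigma\Gamma_2$ belongs to $\mathcal C_{AFP}$ if:

* **(i)** $\Sigma$ is amenable and icc;
* **(ii)** each $\Gamma_k$ is a product of two icc, non-amenable, relatively solid groups.

It belongs to $\mathcal C^0_{AFP}$ if moreover:

* **(iii)** each of these four groups has the form $\mathbb Z/2\wr_{J/K}J$, where $J$ has an infinite normal property (T) subgroup and $K<J$ is infinite, amenable and malnormal;
* **(iv)** $[\Sigma:\Sigma\cap g\Sigma g^{-1}]=\infty$ for all $g\in(\Gamma_1\cup\Gamma_2)\setminus\Sigma$, and finitely many $G$-conjugates of $\Sigma$ have finite intersection.

The requirement that $K$ be infinite is explicit in [CDD], where these groups originate, and implicit in [CD]. It cannot be omitted (Remark 7.1).

Call $G$ *superrigid* if, for every group $H$, every $t>0$ and every $*$-isomorphism $\theta:L(G)^t\to L(H)$, we have $t=1$ and
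$$\theta(u_g)=\eta(g)\,w\,v_{\delta(g)}\,w^*\qquad(g\in G)\tag{1}$$
for a group isomorphism $\delta:G\to H$, a character $\eta$ and a unitary $w\in L(H)$. Here $u_g$ and $v_h$ are the canonical unitaries.

**Theorem 1.** *Let each of $G_1,\dots,G_n$ be either an icc non-amenable relatively solid group, or an amalgam satisfying* (ii) *with $\Sigma$ amenable. Suppose $L(G_1\times\dots\times G_n)^t=L(H)$. Then there are a decomposition $H=H_1\times\dots\times H_n$, a unitary $u$, and $t_i>0$ with $t_1\cdots t_n=t$, such that $uL(H_i)u^*=L(G_i)^{t_i}$ for all $i$.*

**Theorem 2.** *Every finite product of groups from $\mathcal C^0_{AFP}$ is superrigid.*

**Corollary 3.** *If $G$ is such a product, every $*$-isomorphism $C^*_r(G)\to C^*_r(H)$ has the form* (1).

### Previous work

Ioana, Popa and Vaes [IPV] found the first superrigid groups, including the wreath products in (iii). Product rigidity was discovered by Chifan, de Santiago and Sinclair [CdSS] and developed in [DHI, CDD, Dr], among others. W\*-superrigid amalgams were constructed by Chifan and Ioana [CI] and by Chifan, Diaz-Arias and Drimbe [CDD].

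Theorem 2, Corollary 3, and Theorem 1 for $\mathcal C_{AFP}$ are the main results of [CD]. Independently, Ariza Mejía, Chifan and Fernández Quero [ACF] treated products of a different class of amalgams, with $t\le1$.

The proof in [CD] is the only one I know. It counts commuting subalgebras, proves an auxiliary product rigidity theorem by a nested case analysis, and reconstructs the subgroups $\Gamma_k\times\prod_{j\ne i}G_j$ using augmentation, finite index and quasi-normalizer arguments. It also imports the splitting theorems of [Dr] and [CdSSu], the proof of [CI, Proposition 4.1], and two superrigidity theorems from [CDD].

### What is new

The contribution is the proof, which needs none of those imported results. It rests on two arguments.

1. **A partial flip splits the group (§3).** If $L(H)=P\otimes Q$ is compatible with the comultiplication, then exchanging the two copies of $P$ in $L(H\times H)$ is an automorphism of positive height. It therefore comes from an automorphism of $H\times H$, and this splits $H$. The resulting criterion is essentially known from [DHI, Dr], but this proof appears to be new. Partial flips were used to study tensor factors by Isono and Marrakchi [IM].

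2. **Uniqueness recovers a vertex group (§§4, 6).** A relatively non-amenable subalgebra of an amalgam lies in at most one vertex algebra. This forces a vertex algebra containing a non-amenable subgroup of $H$ to be the algebra of a subgroup.

The plan of §6 follows [CI]. The second argument and a short Fourier computation replace the technical work there. As by-products, Theorem 1 does not require $\Sigma$ to be icc, and Theorem 2 does not use the second half of (iv).

## 2. Conventions and quoted results

Von Neumann algebras are tracial and, except for one ultrapower, have separable predual. The symbol $\otimes$ denotes their von Neumann tensor product.

For $A\subset pMp$ and $B\subset M$, we write $A\prec B$ for Popa's intertwining relation [Po]. It fails exactly when there are unitaries $a_m\in A$ with $\|E_B(xa_my)\|_2\to0$ for all $x,y\in M$. These can be taken in any group generating $A$, and for finitely many $B$ at once. We also use the following notation, in which $e$ ranges over the nonzero projections of $A'\cap pMp$.

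* $A\prec^sB$ means that every $Ae\prec B$.
* $A\lessdot B$ means that $A$ is amenable relative to $B$ [OP2]. This relation is transitive.
* $A$ is *large over* $B$ if no $Ae$ is amenable relative to $B$.

The relations $\prec$, $\prec^s$ and $\lessdot$ pass to subalgebras of $A$ and persist when $M$ is enlarged.

A decomposition $M=P\otimes Q$ into II₁ factors gives $M=P^r\otimes Q^{1/r}$ for every $r>0$, canonically up to unitary conjugacy. Replacing the target $P$ by $P^r$ affects none of the relations above.

Call a non-amenable II₁ factor $S$ *relatively solid* if, for every II₁ factor $D$, any commuting $A_1,A_2\subset p(D\otimes S)p$ satisfy $A_1\prec D$ or $A_2\lessdot D$. If $\Gamma$ is icc, non-amenable and relatively solid, every amplification of $L(\Gamma)$ has this property.

For $x\in L(H)$ put $\hat x(h)=\tau(xv_h^*)$ and $\operatorname{ht}(x)=\max_h|\hat x(h)|$. Write $\mathbb TH=\{\lambda v_h:\lambda\in\mathbb T,\ h\in H\}$. The comultiplication is $\Delta(v_h)=v_h\otimes v_h$.

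We quote the following results.

**(F1)** [DHI, Lemmas 2.4, 2.6] If $A\prec^sB$, then $A\lessdot B$. If $A\prec B$, then $Az\prec^sB$ for a nonzero projection $z$ commuting with the normalizer of $A$. If some $Ae\lessdot B$, then $Az\lessdot B$ for such a $z$.

**(F2)** [PV, Proposition 2.7], [DHI, Lemma 2.8] Let $B_1,B_2$ be subproducts of one tensor decomposition of $M$. If $A\lessdot B_1$ and $A\lessdot B_2$, then $A\lessdot B_1\cap B_2$. The same holds for $\prec^s$.

**(F3)** [IPV, Proposition 7.2] Let $M=L(H)$. If $A\subset M$ has no amenable direct summand, then $\Delta(A)$ is large over $M\otimes1$.

We also use two elementary properties of $\Delta$. If $H$ is icc, then $\Delta(M)$ is irreducible, that is, $\Delta(M)'\cap(M\otimes M)=\mathbb C$. If $M\not\prec B$, then $\Delta(M)\not\prec M\otimes B$, by Popa's criterion applied to the $v_h$.

**(F4)** [OP1, Proposition 12] Let $A\subset M=P\otimes Q$ be II₁ factors. If $A\prec P$ and $A'\cap M$ is a factor, then a unitary conjugate of $A$ lies in some $P^r$.

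**(F5)** [IPV, Theorem 3.1] If $L(G)=L(H)$ is a II₁ factor and $\inf_g\operatorname{ht}(u_g)>0$, then $wu_gw^*\in\mathbb Tv_{\delta(g)}$ for a unitary $w$ and an isomorphism $\delta:G\to H$.

**(F6)** Let $M=M_1*_BM_2$.

* (a) [IPP, Theorem 1.1; Theorem 1.2.1 on arXiv] Let $A\subset pM_kp$ with $A\not\prec B$ inside $M_k$. If $0\ne x\in pM$ and $Ax\subset xM_l$, then $l=k$ and $x\in M_k$.
* (b) [Va2, Theorem A] If $A\subset pMp$ is abelian and $A\not\prec B$, then $\mathcal N_{pMp}(A)''$ intertwines into $M_1$ or $M_2$, or is amenable relative to $B$.

**(F7)** [IPV, main theorem of §8] The wreath products in (iii) are superrigid.

The hypotheses of that theorem hold here. The action on $J/K$ has infinite amenable point stabilizers and trivial two-point stabilizers, so $\operatorname{Stab}(i)\cdot j$ is infinite for $i\ne j$. Also $J$ is icc, because by malnormality an element with finite conjugacy class lies in every conjugate of $K$.

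Finally, the amalgams in Theorem 1 are icc, since (F6a) gives $L(\Gamma_1)'\cap L(G)=\mathbb C$.

## 3. Splitting a group with a partial flip

**Lemma 3.1.** *Let $A,B$ be commuting II₁ subfactors of a tensor product $M=P\otimes Q$ of II₁ factors. Suppose $(A\vee B)'\cap M=\mathbb C$, $A\prec P$ and $B\prec Q$. Then $uAu^*\subset P^r$ and $uBu^*\subset Q^{1/r}$ for some unitary $u$ and some $r>0$.*

*Proof.* The center of $A'\cap M$ commutes with $A$ and $B$, so it is trivial. By (F4) we may assume $A\subset P$. Then $B\subset A'\cap M=C\otimes Q$, where $C=A'\cap P$ is a factor.

For $x,y\in P$ and $b\in B$ we have $E_Q(xby)=E_Q(E_C(yx)b)$. Hence $B\prec Q$ holds inside $C\otimes Q$. Taking relative commutants [Va1, Lemma 3.5] gives $C\prec B'\cap(C\otimes Q)=\mathbb C$. So $C\cong M_k(\mathbb C)$, and then $A\subset C'\cap P=P^{1/k}$ and $B\subset C\otimes Q=Q^k$. ∎

**Proposition 3.2.** *Let $M=L(H)=P\otimes Q=P_0\otimes Q_0$ be two decompositions into II₁ factors, with*
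$$\Delta(P)\prec M\otimes P_0,\qquad\Delta(Q)\prec M\otimes Q_0.$$
*Then $H=H_1\times H_2$, with $uL(H_1)u^*=P^r$ and $uL(H_2)u^*=Q^{1/r}$ for some unitary $u$ and some $r>0$.*

*Proof.* Since $\Delta(M)$ is irreducible, (F1) upgrades both hypotheses to $\prec^s$. Since $\Delta$ is symmetric, (F2) gives $\Delta(P)\prec P_0\otimes P_0$ and $\Delta(Q)\prec Q_0\otimes Q_0$. By Lemma 3.1, a unitary conjugate $\Phi$ of $\Delta$ satisfies
$$\Phi(P)\subset P_1\otimes P_0,\qquad\Phi(Q)\subset Q_1\otimes Q_0,\tag{2}$$
where $P_1=P_0^{c}$ and $Q_1=Q_0^{1/c}$ for some $c>0$.

Define the *partial flip* $\sigma$ of $M\otimes M=L(H\times H)$ by
$$\sigma(ab\otimes a'b')=a'b\otimes ab'\qquad(a,a'\in P,\ b,b'\in Q).$$
Define $\sigma_0,\sigma_1$ in the same way from $M=P_i\otimes Q_i$.

In leg notation, the map $\tilde\Phi(x\otimes y)=\Phi(x)_{13}\Phi(y)_{24}$ is unitarily conjugate to the comultiplication $\tilde\Delta$ of $L(H\times H)$. By (2),
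$$\tilde\Phi\circ\sigma=(\sigma_1\otimes\sigma_0)\circ\tilde\Phi,$$
as one checks on the two copies of $P$ and the two copies of $Q$. Hence there is a unitary $\Omega$ with
$$\tilde\Delta(\sigma(v_g))=\Omega\,\big(\sigma_1(v_g)\otimes\sigma_0(v_g)\big)\,\Omega^*\qquad(g\in H\times H).\tag{3}$$

For $x,a,b\in L(H\times H)$, the Cauchy–Schwarz inequality gives the usual height estimate
$$|\tau(\tilde\Delta(x)(a\otimes b))|=\Big|\sum_k\hat x(k)\tau(v_ka)\tau(v_kb)\Big|\le\operatorname{ht}(x)\|a\|_2\|b\|_2 .$$
Choose a finite sum $\Omega_0=\sum_ia_i\otimes b_i$ with $\|\Omega_0\|\le1$ and $\|\Omega-\Omega_0\|_2\le1/4$. By (3), for every $g$,
$$\tfrac12\le\big|\tau\big(\tilde\Delta(\sigma(v_g))\,\Omega_0\,(\sigma_1(v_g)\otimes\sigma_0(v_g))^*\,\Omega_0^*\big)\big|\le\operatorname{ht}(\sigma(v_g))\Big(\sum_i\|a_i\|\|b_i\|\Big)^2 .$$
So (F5) gives a unitary $w$ and $\delta\in\operatorname{Aut}(H\times H)$ with $w\sigma(v_g)w^*\in\mathbb Tv_{\delta(g)}$.

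Put $K_1=\delta(1\times H)$ and $K_2=\delta(H\times1)$. Then $H\times H=K_1\times K_2$ and
$$w^*L(K_1)w=\sigma(1\otimes M)\subset P\otimes M,\qquad w^*L(K_2)w=\sigma(M\otimes1)\subset Q\otimes M.\tag{4}$$
Every centralizer in $K_1\times K_2$ is the product of its intersections with $K_1$ and $K_2$. As $H$ has trivial center, $H\times1$ is the centralizer of $1\times H$. Therefore $H=H_1\times H_2$ with $H_i\times1\subset K_i$.

By (4) and Popa's criterion, $L(H_1)\prec P$ and $L(H_2)\prec Q$ inside $M$. Neither $H_i$ is trivial, because $M\not\prec P$ and $M\not\prec Q$. Lemma 3.1 gives $uL(H_1)u^*\subset P^r$ and $uL(H_2)u^*\subset Q^{1/r}$. These are equalities because the left-hand sides generate $M$. ∎

## 4. Vertex algebras

In this section $N_1,N_2$ are II₁ factors with a common amenable subalgebra $B$, and $D$ is $\mathbb C$ or a II₁ factor. Put
$$\mathcal M=D\otimes(N_1*_BN_2),\qquad\mathcal M_k=D\otimes N_k,\qquad\mathcal B=D\otimes B,$$
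so that $\mathcal M=\mathcal M_1*_{\mathcal B}\mathcal M_2$. Assume that $\mathcal B$ is diffuse.

"Large" will mean large over $D$. Since $\mathcal B\lessdot D$, a large algebra is large over $\mathcal B$. By (F1) it does not intertwine into $\mathcal B$.

For a projection $p\in\mathcal B$, write $p_1=p$ and $p_2=1-p$. A *vertex algebra* is a unitary conjugate of some
$$V_p=p_1\mathcal M_1p_1\oplus p_2\mathcal M_2p_2 .$$
The next lemma is a convenient form of the Bass–Serre arguments of [IPP] and [CH].

**Lemma 4.1.** *Let $A\subset\mathcal M$ be a large unital subalgebra.*

* (a) *$A$ lies in at most one vertex algebra, which then contains $A'\cap\mathcal M$.*
* (b) *If $A$ commutes with a large unital subalgebra, then $A$ lies in a vertex algebra.*

*Proof.* (a) Suppose $A\subset V_p$ and $u^*Au\subset V_q$ for a unitary $u$. The element $x=p_kuq_l$ satisfies $(Ap_k)x\subset x\mathcal M_l$. By (F6a), it vanishes if $k\ne l$ and lies in $\mathcal M_k$ if $k=l$. Hence $uV_qu^*=V_p$. Taking $q=p$ and $u\in A'\cap\mathcal M$, the same computation gives $u\in V_p$.

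(b) Let $e\in A'\cap\mathcal M$ be a nonzero projection. By hypothesis $A'\cap\mathcal M\not\prec\mathcal B$. So $e(A'\cap\mathcal M)e$ contains an abelian subalgebra that does not intertwine into $\mathcal B$ [BO, Corollary F.14]. Its normalizer generates an algebra containing the large algebra $Ae$. Thus (F6b) gives $Ae\prec\mathcal M_k$ for some $k$.

Take a homomorphism $\theta:Ae\to fM_m(\mathcal M_k)f$ and a nonzero partial isometry $v\in eM_{1,m}(\mathcal M)f$ with $av=v\theta(a)$. Since $Ae\not\prec\mathcal B$, we can choose $\theta$ so that $\theta(Ae)\not\prec M_m(\mathcal B)$ inside $M_m(\mathcal M_k)$ [Va1, Remark 3.8]. The projection $v^*v$ commutes with $\theta(Ae)$, so it lies in $M_m(\mathcal M_k)$ by (F6a). As $\mathcal M_k$ is a factor, we can multiply $v$ on the right by a partial isometry over $\mathcal M_k$ to obtain
$$0\ne v\in e\mathcal M,\qquad vv^*\in A'\cap\mathcal M,\qquad v^*Av\subset\mathcal M_k .$$

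Take a maximal family $(v_i)$ of such partial isometries with orthogonal ranges, allowing both values of $k$. Since $e$ was arbitrary, $\sum v_iv_i^*=1$. Multiplying on the right again, we can make the $v_i^*v_i$ orthogonal projections of the diffuse algebra $\mathcal B$. Then $u=\sum v_i$ is unitary and $u^*Au\subset V_p$ for some $p\in\mathcal B$. ∎

**Lemma 4.2.** *Suppose $D$ is a II₁ factor and each $N_k$ is a tensor product of two relatively solid factors. Let $A_1,A_2,C\subset\mathcal M$ be mutually commuting unital subalgebras, with $A_1,A_2$ large. Then:*

* (a) *$A_1\prec D\otimes S$, where $S$ is one of the four relatively solid factors;*
* (b) *$C\prec D$.*

*Proof.* By Lemma 4.1, the three algebras lie in one vertex algebra. After conjugating and cutting by a central projection of it, they lie in a corner of $\mathcal M_k=D\otimes S_1\otimes S_2$. We work inside $\mathcal M_k$. Put $D_i=D\otimes S_i$. By (F2), no large algebra is amenable relative to both $D_1$ and $D_2$.

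Say $A_2$ is not amenable relative to $D_1$. Relative solidity of $S_2$ gives $A_1\vee C\prec D_1$, which proves (a).

By (F1), after cutting again, $A_1\vee C\prec^sD_1$. Then $A_1\lessdot D_1$, so $A_1$ is not amenable relative to $D_2$. Relative solidity of $S_1$ gives $C\prec D_2$. Since also $C\prec^sD_1$, (F1) and (F2) give $C\prec D$. ∎

## 5. Proof of Theorem 1

We use induction on $n$, the case $n=1$ being trivial. Write $M=L(H)=M_1\otimes\dots\otimes M_n$, where $M_i$ is an amplification of $L(G_i)$. Put
$$M_{\hat i}=\bigotimes_{l\ne i}M_l,\qquad D_j=M\otimes M_{\hat j}.$$
When applying §4 to $M\otimes M=D_j\otimes M_j$, we move the amplification into $M_{\hat j}$, so that $M_j=L(G_j)$.

Write $i\to j$ if $\Delta(M_i)$ is not amenable relative to $D_j$. In that case $\Delta(M_i)$ is large over $D_j$, by (F1) and irreducibility of $\Delta(M)$. We begin with a pigeonhole argument, as in [Dr].

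*Every $i$ has some $j$ with $i\to j$.* Otherwise (F2) gives $\Delta(M_i)\lessdot M\otimes1$, contrary to (F3).

*Every $j$ has at most one $i$ with $i\to j$.* Otherwise, for some $i$, the commuting algebras $\Delta(M_i)$ and $\Delta(M_{\hat i})$ are both large over $D_j$. This is impossible if $G_j$ is relatively solid. If $G_j=\Gamma_1*_\Sigma\Gamma_2$, Lemma 4.1 gives $\Delta(M)\prec M\otimes M_{\hat j}\otimes L(\Gamma_k)$ for some $k$. Then $M\prec M_{\hat j}\otimes L(\Gamma_k)$, which is false because $[G_j:\Gamma_k]=\infty$.

Thus $\to$ is the graph of a permutation $\pi$. We claim that
$$\Delta(M_{\hat i})\prec D_{\pi(i)}\quad\text{for all }i.\tag{5}$$

Suppose $G_i$ is an amalgam. Then $M_i$ contains commuting non-amenable subfactors $R_1,R_2$. Each $\Delta(R_a)$ is amenable relative to every $D_l$ with $l\ne\pi(i)$. By (F2) and (F3), it is therefore large over $D_{\pi(i)}$. So $G_{\pi(i)}$ is not relatively solid and must be an amalgam. Now Lemma 4.2(b) gives (5).

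It follows that $\pi$ also permutes the relatively solid indices. For those, (5) is the definition of relative solidity.

By (F1), (5) holds with $\prec^s$. Since $M_1\subset M_{\hat i}$ for all $i\ne1$, (F2) gives $\Delta(M_1)\prec M\otimes M_{\pi(1)}$. Together with (5) for $i=1$, this is the hypothesis of Proposition 3.2 for $P=M_1$ and $P_0=M_{\pi(1)}$.

Hence $H=H_1\times H'$, with $L(H_1)=M_1^r$ and $L(H')=M_{\hat1}^{1/r}$ after a unitary conjugation. Apply the induction hypothesis to $H'$. ∎

**Corollary 5.1.** *If the groups $G_i$ in Theorem 1 are superrigid, so is their product.*

*Proof.* Theorem 1 and superrigidity give $t_i=1$ for all $i$, so $t=1$. After a unitary conjugation, $L(H_i)=L(G_i)$ for all $i$. Take the product of the isomorphisms, characters and unitaries given by (1) for each $G_i$. ∎

## 6. Proof of Theorem 2

By (F7) and Corollary 5.1, the vertex groups of an amalgam in $\mathcal C^0_{AFP}$ are superrigid. By Corollary 5.1 again, Theorem 2 reduces to the following statement.

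**Proposition 6.1.** *Let $G=\Gamma_1*_\Sigma\Gamma_2$ satisfy* (i), (ii) *and the first half of* (iv)*. If $\Gamma_1$ and $\Gamma_2$ are superrigid, so is $G$.*

### Preliminary observations

The first is a weak form of Ioana's ultrapower argument [Io]; see also [DHI, Theorem 4.1]. We include a proof.

**Lemma 6.2.** *Let $P,Q\subset M=L(H)$ be non-amenable subfactors, and let $S\subset M$ commute with $Q$. If $\Delta(P)\prec M\otimes S$, then $H$ has two commuting non-amenable subgroups.*

*Proof.* By Popa's criterion, there are $c>0$ and a finite set $X\subset M$ such that the bounded function $f(h)=\sum_{x,y\in X}\|E_S(xv_hy)\|_2^2$ satisfies
$$\sum_h|\hat a(h)|^2f(h)\ge2c\qquad(a\in\mathcal U(P)).$$
So the mass of $|\hat a|^2$ on $Y=\{f\ge c\}$ is bounded below. As $P$ intertwines into no amenable algebra, $Y$ is not covered by finitely many cosets of amenable subgroups. Choose an ultrafilter $\omega$ on $H$ containing $Y$ and no such coset.

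Let $\Lambda$ be the subgroup of all $g\in H$ for which $h\mapsto h^{-1}gh$ is constant on a member of $\omega$. For every finite $F\subset\Lambda$, the ultrafilter contains a coset of the centralizer $C_H(F)$, so $C_H(F)$ is non-amenable. It therefore suffices to show that $\Lambda$ is non-amenable.

Put $v=(v_h)_h\in M^\omega$. Then $v^*v_gv\in M$ for $g\in\Lambda$, while $E_M(v^*v_gv)=0$ for $g\notin\Lambda$. So the closed span $\mathcal K\subset L^2(M^\omega)$ of $MvM$ is an $M$-bimodule of the form $L^2(M)\otimes_{L(\Lambda)}L^2(M)$, with $L(\Lambda)$ acting on the second factor through $\operatorname{Ad}v^*$.

Since $Y\in\omega$, some $E_{S^\omega}(xvy)$ is nonzero. Its projection onto $\mathcal K$ is a nonzero $Q$-central vector. If $\Lambda$ were amenable, $\mathcal K$ would be weakly contained in the coarse bimodule, and $Q$ would be amenable. ∎

We also need two facts about Fourier coefficients, valid for any group $H$.

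**(A)** *If $\Delta(A)\subset L(H)\otimes N$, then $A\subset L(\Theta)\subset N$, where $\Theta=\{h:v_h\in N\}$.*

Indeed, slicing $\Delta(a)$ in the first leg gives $\hat a(h)v_h\in N$.

**(B)** *Let $\Lambda,\Theta<H$ and $x\in L(H)$. If $v_sx\in x\,\mathcal U(L(\Theta))$ for all $s\in\Lambda$, then $\hat x$ is supported on cosets $h\Theta$ with finite $\Lambda$-orbit.*

Indeed, $h\Theta\mapsto\sum_{k\in h\Theta}|\hat x(k)|^2$ is summable and $\Lambda$-invariant.

Now let $G$ be as in Proposition 6.1. By (iv), $\Sigma$ is infinite.

**(C)** *The trivial coset is the only point of $G/\Gamma_k$ with finite $\Sigma$-orbit. Every nontrivial element of $G$ has infinite $\Sigma$-conjugacy class.*

Suppose a finite index subgroup of $\Sigma$ fixes a vertex of the Bass–Serre tree outside the base edge. Then it fixes an adjacent edge $g\Sigma$ with $g\in(\Gamma_1\cup\Gamma_2)\setminus\Sigma$, contrary to (iv). This proves the first assertion. If $g$ has finite $\Sigma$-conjugacy class, then $g\Gamma_1$ and $g\Gamma_2$ have finite orbits. So $g\in\Gamma_1\cap\Gamma_2=\Sigma$, and $g=1$ because $\Sigma$ is icc.

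### Proof of Proposition 6.1

Let $M=L(G)^t=L(H)$, so that $H$ is countable and icc. Since $L(\Sigma)$ is a II₁ factor,
$$M=N_1*_BN_2,\qquad N_k=L(\Gamma_k)^t,\quad B=L(\Sigma)^t .$$
We use §4 both in $M$, with $D=\mathbb C$, and in $M\otimes M$, with $D=M\otimes1$.

"Conjugating $H$" means conjugating all the $v_h$ by one unitary and changing $\Delta$ accordingly. It suffices to prove that $t=1$ and that, after conjugating $H$, every $u_g$ lies in $\mathbb TH$. Indeed, then $u_g=\eta(g)v_{\delta(g)}$ for a character $\eta$ and an injective homomorphism $\delta$, which is onto because the $u_g$ generate $M$.

**Step 1: some vertex algebra is the algebra of a subgroup.**

Write $N_1=R_1\otimes R_2$ with $R_1,R_2$ non-amenable. By (F3) and Lemma 4.2(a), $\Delta(R_1)\prec M\otimes S$, where $S$ commutes with a non-amenable subfactor. By Lemma 6.2, $H$ has commuting non-amenable subgroups $H_1,H_2$. Their algebras have no amenable direct summand. By Lemma 4.1(b), after conjugating $H$,
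$$L(H_1)\subset V:=pN_1p\oplus(1-p)N_2(1-p)$$
for a projection $p\in B$.

Each nonzero summand of $V$ is a tensor product of two non-amenable factors. So $V$ is generated by two commuting unital subalgebras without amenable direct summand. By (F3) and Lemma 4.1, $\Delta(V)$ lies in a vertex algebra of $M\otimes M$.

That vertex algebra and the vertex algebra $M\otimes V$ both contain the large algebra $\Delta(L(H_1))$. By uniqueness they coincide. Thus $\Delta(V)\subset M\otimes V$, and (A) gives $V=L(\Theta)$ for a subgroup $\Theta<H$.

**Step 2: $t=1$.**

The center of $L(\Theta)$ has dimension at most two, so $\Theta$ has at most two finite conjugacy classes. Their union $F$ is a finite normal subgroup, and $|F|^{-1}\sum_{h\in F}v_h$ is a minimal central projection of $V$. After exchanging the indices 1 and 2 if necessary,
$$p=\frac1{|F|}\sum_{h\in F}v_h .$$
Then $L(\Theta/F)\cong pL(\Theta)=pN_1p\cong L(\Gamma_1)^{t/|F|}$. Superrigidity of $\Gamma_1$ gives $t=|F|$.

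We can therefore write $M=M_t(\mathbb C)\otimes L(G)$, compatibly with $B$, $N_1$ and $N_2$, and with $p=e_{11}\otimes1$. Identify $pMp$ with $L(G)$. By superrigidity of $\Gamma_1$, after conjugating $H$ by a unitary of $V$, there is a surjective homomorphism $\rho:\Theta\to\Gamma_1$ with
$$pv_s\in\mathbb Tu_{\rho(s)}\qquad(s\in\Theta).\tag{6}$$

Suppose $t\ge2$. Put $b=e_{12}\otimes1$ and $\Lambda=\rho^{-1}(\Sigma)$. For $s\in\Lambda$, (6) gives $v_sb\in\mathbb T\,b\,(1\otimes u_{\rho(s)})$, and $1\otimes u_{\rho(s)}$ is a unitary of $V$. Also $b$ is nonzero and orthogonal to $V=L(\Theta)$. By (B), there is $h\notin\Theta$ such that $\Lambda_0=\Lambda\cap h\Theta h^{-1}$ has finite index in $\Lambda$.

Consider $x=pv_hp\in L(G)$. It is a convex combination of the $v_k$ with $k\in FhF$. Hence it is nonzero and orthogonal to $L(\Theta)$. On the other hand,
$$(pv_s)\,x=x\,(pv_{h^{-1}sh})\qquad(s\in\Lambda_0).$$
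By (6), $u_gx\in x\,\mathcal U(L(\Gamma_1))$ for all $g$ in the finite index subgroup $\rho(\Lambda_0)$ of $\Sigma$. Now (B) and (C), applied in $G$, give $x\in L(\Gamma_1)=pL(\Theta)$. This is a contradiction.

Thus $t=1$ and $p=1$. By (6), $u_g\in\mathbb TH$ for all $g\in\Gamma_1$.

**Step 3: $N_2$ is the algebra of a subgroup.**

By (F3) and Lemma 4.1, $w^*\Delta(N_2)w\subset V_q$ for a unitary $w\in M\otimes M$ and a projection $q\in M\otimes B$. Put $w_k=wq_k$ for $k=1,2$. For $g\in\Sigma$, Step 2 gives $\Delta(u_g)\in\mathbb T(u_g\otimes u_g)$, so
$$(u_g\otimes u_g)\,w_k\in w_k\,\mathcal U(M\otimes N_k).$$
Apply (B) to the subgroup $G\times\Gamma_k<G\times G$ and the diagonal copy of $\Sigma$. By (C), we get $w_k\in M\otimes N_k$.

The projections $w_kw_k^*$ commute with $u_g\otimes u_g$ for all $g\in\Sigma$. By (C) they are scalars. So $w=w_k$ for one $k$, and $\Delta(N_2)\subset M\otimes N_k$. By (A), $N_2\subset L(\Theta')\subset N_k$ for a subgroup $\Theta'<H$. This forces $k=2$ and $N_2=L(\Theta')$.

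**Step 4: gluing.**

By superrigidity of $\Gamma_2$, there is a unitary $y\in N_2$ with $y^*u_gy\in\mathbb TH$ for all $g\in\Gamma_2$. The standard weak mixing argument now shows that $y\in\mathbb TH$.

For $g\in\Sigma$, write $u_g\in\mathbb Tv_{\alpha(g)}$ and $y^*u_gy\in\mathbb Tv_{\beta(g)}$. The square-summable function $|\hat y|$ on $H$ is invariant under the $\Sigma$-action $h\mapsto\alpha(g)h\beta(g)^{-1}$. So any two points $h,h'$ of its support are fixed by a finite index subgroup $\Sigma_0<\Sigma$. Then $v_{h'h^{-1}}$ lies in $L(\Sigma_0)'\cap M$, which is $\mathbb C$ by (C). Hence $h=h'$, and $y\in\mathbb TH$.

It follows that $u_g\in\mathbb TH$ for all $g\in\Gamma_1\cup\Gamma_2$, and therefore for all $g\in G$. This proves Proposition 6.1 and Theorem 2. ∎

## 7. Proof of Corollary 3

As in [CI, CD], it suffices to show that $G$ has no nontrivial amenable normal subgroup. Then $C_r^*(G)$ has a unique tracial state [BKKO, Theorem 1.3]. So any isomorphism $C_r^*(G)\to C_r^*(H)$ preserves the canonical traces and extends to the von Neumann algebras, where Theorem 2 applies.

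By projecting to the coordinates, we reduce to an amenable normal subgroup $A$ of a single amalgam $\Gamma_1*_\Sigma\Gamma_2$. Consider the Bass–Serre tree. The $\Gamma_1$-stabilizer of an end fixes an edge and is therefore amenable. So all $\Gamma_1$-orbits of ends are infinite.

If $A$ contained a hyperbolic element, Neumann's lemma would give a conjugate with disjoint endpoints, and ping-pong would give a non-abelian free subgroup of $A$. Thus all elements of $A$ are elliptic, and any two have a common fixed vertex [Se, I.6.5].

Suppose $a\in A$ moves the vertex $\Gamma_k$. Its fixed tree lies in one branch at that vertex. Conjugating by an element of $\Gamma_k$ that moves this branch gives two elements of $A$ with disjoint fixed trees, which is impossible. Hence $A\subset\Gamma_1\cap\Gamma_2=\Sigma$. By normality and (iv), $A$ is finite. It is trivial because the amalgam is icc. ∎

**Remark 7.1.** Theorem 2 fails if $K$ is allowed to be trivial in (iii). This remark is not used above.

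Take an infinite torsion-free hyperbolic property (T) group $J$ and a maximal cyclic subgroup $Z$. Put $W=\mathbb Z/2\wr J$, which is relatively solid by [CD, Proposition 2.9], and put $W_0=\mathbb Z/2\wr Z$. Since $Z$ is malnormal, the amalgam
$$G=(W\times W)*_{W_0\times W_0}(W\times W)$$
satisfies all the other conditions.

We use the idea behind [IPV, Theorem 1.2]. The Bernoulli 2-shift of $Z$ is isomorphic to the dual of multiplication by 2 on $\mathbb Z[1/2]$. Co-inducing to $J$ gives
$$L(W)\cong L\big(\operatorname{Ind}_Z^J\mathbb Z[1/2]\rtimes J\big),$$
and this isomorphism carries $L(W_0)$ onto $L(\mathbb Z[1/2]\rtimes Z)$. Hence $L(G)$ is the algebra of a torsion-free amalgam, although $G$ has torsion.
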